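\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\title[A short proof of an interior estimate]{A short proof of the interior estimate for $k+1$ convex solutions and of a rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Li--Ren--Wang estimate $(-u)\Delta u\leq C$ for $k+1$ convex solutions of $\sigma_k(D^2u)=f(x,u,\nabla u)$ with zero boundary values. The concavity inequality behind it is read off from the roots of $\sigma_k$ along a line. The same computation yields their rigidity theorem.
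\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain, and let $f(x,z,p)$ be a positive $C^2$ function on $\overline\Omega\times\R\times\R^n$. This paper concerns the second derivatives of solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
\sigma_k(D^2u)&=f(x,u,\nabla u) &&\text{in }\Omega,\\
u&=0 &&\text{on }\p\Omega,
\end{aligned}\right.
\end{equation}
where $\sigma_k(D^2u)$ is the $k$-th elementary symmetric function of the eigenvalues of the Hessian.

Interior estimates for \eqref{eq} go back to Pogorelov \cite{P} when $k=n$. Chou and Wang \cite{CW} treated general $k$ when $f$ is independent of $\nabla u$. Dependence on $\nabla u$ produces an error term which the concavity of $\sigma_k^{1/k}$ alone does not control. Building on work of Guan, Ren and Wang \cite{GRW}, Li, Ren and Wang overcame this for $k+1$ convex solutions. Their main result \cite[Theorem 2]{LRW} is the following.

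\begin{theo}\label{main}
Let $1\leq k\leq n$, and let $u\in C^4(\Omega)\cap C^0(\overline\Omega)$ be a $k+1$ convex solution of \eqref{eq} with $|u|,|\nabla u|\leq M$. Then
\begin{equation}\label{est}
(-u)\Delta u\leq C\quad\text{in }\Omega.
\end{equation}
The constant $C$ depends only on $n$, $k$, $M$, and on the infimum and the $C^2$ norm of $f$ over $\overline\Omega\times\{|z|\leq M\}\times\{|p|\leq M\}$.
\end{theo}

Convexity is understood as in Caffarelli, Nirenberg and Spruck \cite{CNS}.

\begin{defi}
For $1\leq m\leq n$, let $\Gamma_m=\{\la\in\R^n:\sigma_1(\la)>0,\dots,\sigma_m(\la)>0\}$, and put $\Gamma_{n+1}=\Gamma_n$. A $C^2$ function is $m$ convex if the eigenvalues of its Hessian lie in $\Gamma_m$ at every point.
\end{defi}

The difficulty in Theorem \ref{main} is a lower bound for the quadratic form $-D^2\sigma_k$. Write $\la_1\geq\dots\geq\la_n$ for the eigenvalues of $D^2u$. The proof in \cite{LRW} works with a high power sum of shifted eigenvalues. It obtains the lower bound when there is a gap between some $\la_l$ and $\la_{l+1}$, and finds such a gap by induction on $l$. Chu \cite{Chu} simplified the underlying argument of \cite{GRW} by working with $\la_1$, and Lu \cite{Lu} isolated the algebraic inequality. Both keep the gap hypothesis. Zhang \cite{Z} and Dong, Xu and Zhang \cite{DXZ} removed it, and proved \eqref{est} with some power of $-u$ for wider classes, which include semiconvex solutions. They estimate the mixed derivatives of $\log\sigma_{k-1}$ entry by entry, in several cases. For $k\geq n/2$, Yan \cite{Yan} obtained global estimates with no extra convexity, using a variational analysis of $(D^2\sigma_k)^{-1}$ and coordinates given by G{\aa}rding roots; see also Yang \cite{Yang}.

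Our proof replaces this algebra by one observation. All these arguments compare $-D^2\sigma_k$ with the coordinate $\la_1$. We compare it with the linear function
\begin{equation}\label{ell}
\ell(\la)=\la_1+\la_{k+1}+\dots+\la_n .
\end{equation}
Since $\ell$ is positive on all of $\Gamma_k$, it cannot vanish along a line issuing from a point of $\Gamma_k$ before $\sigma_k$ does. This gives, in a few lines, a concavity inequality valid on the whole cone (Lemma \ref{key}). For $k+1$ convex solutions the entries $\la_{k+1},\dots,\la_n$ are bounded, and one use of the Cauchy--Schwarz inequality takes us back from $\ell$ to $\la_1$. No gap, induction or case analysis of the eigenvalues is involved. We also bound $\la_1$ from below by an explicit quotient, so that eigenvalues are never differentiated.

The mechanism of Lemma \ref{key} is known in convex optimization as the inclusion of the Dikin ellipsoid in a hyperbolicity cone \cite{NN,Gu}. Our contribution is to apply it to \eqref{ell}. The resulting Lemma \ref{conc} has the same form as the inequalities of \cite{Z,DXZ}, and Proposition \ref{jac} is a Jacobi inequality in the sense of Warren and Yuan \cite{WY}; compare \cite{Yan}. The shift of the Hessian and the cutoff and weight factors in our two test functions are those of \cite{LRW}. No result of these papers is used in the proofs.

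Estimates of this kind lead to rigidity theorems for the equation
\begin{equation}\label{entire}
\sigma_k(D^2u)=1\quad\text{in }\R^n.
\end{equation}
For $k=n$, convex solutions are quadratic by the theorem of J\"orgens, Calabi and Pogorelov; see \cite{P}. For general $k$, Bao, Chen, Guan and Ji \cite{BCGJ} reached the same conclusion for strictly convex solutions such that, for some $c,B>0$,
\begin{equation}\label{growth}
u(x)\geq c|x|^2-B\quad\text{for all large }|x|.
\end{equation}
Li, Ren and Wang \cite{LRW} weakened the convexity assumption as follows.

\begin{theo}\label{rigid}
Let $1\leq k\leq n$. A $k+1$ convex solution $u\in C^4(\R^n)$ of \eqref{entire} which satisfies \eqref{growth} is a quadratic polynomial.
\end{theo}

Zhang \cite{Z} extended this to semiconvex solutions, and Hu and Jiao \cite{HJ} have recently removed the convexity assumption. We include Theorem \ref{rigid} because it follows quickly from Proposition \ref{jac}. The separate result of \cite{LRW} on $2$ convex solutions of the $2$-Hessian equation is not considered here.

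For $k=1$, Theorem \ref{main} is immediate. So is Theorem \ref{rigid}, since $|D^2u|^2=1-2\sigma_2<1$ and the entries of $D^2u$ are harmonic. From now on $2\leq k\leq n$.

Let $(\la|i)$ and $(\la|ij)$ denote $\la$ with the indicated entries deleted. For $i\neq j$ put
\[
\sigma_k^{ii}=\sigma_{k-1}(\la|i),\qquad \sigma_k^{ii,jj}=\sigma_{k-2}(\la|ij),
\]
where $\sigma_0=1$, and $\sigma_m=0$ if $m$ exceeds the number of variables. The derivatives of $\sigma_k$ at $\la$ in a direction $\xi\in\R^n$ are
\[
\p_\xi\sigma_k=\sum_i\sigma_k^{ii}\xi_i,\qquad \p_\xi^2\sigma_k=\sum_{p\neq q}\sigma_k^{pp,qq}\xi_p\xi_q .
\]
The proof of Theorem \ref{main} quotes only the following classical facts. See \cite{G,CNS} for (a) and (b), and \cite[Section 2]{HS} for (c).

\begin{lemm}\label{classical}
{\rm(a)} $\Gamma_k$ is a convex cone and a connected component of $\{\sigma_k>0\}$, and $\sigma_k^{1/k}$ is concave on it.

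{\rm(b)} For $\la\in\Gamma_k$ and $\xi\in\R^n$, there are real numbers $r_1,\dots,r_k$ such that
\[
\sigma_k(\la+t\xi)=\sigma_k(\la)\prod_{a=1}^k(1+r_at)\quad\text{for all }t\in\R.
\]

{\rm(c)} If $\la\in\Gamma_m$ with $2\leq m\leq n$, then $(\la|i)$ lies in the cone $\Gamma_{m-1}$ of $\R^{n-1}$. In particular, the sum of any $n-k+1$ entries of a vector in $\Gamma_k$ is positive.
\end{lemm}

Section 2 contains the proof of Theorem \ref{main}, and Section 3 that of Theorem \ref{rigid}.

\section{The interior $C^2$ estimate for $k+1$ convex solutions}

We begin with the size of the coefficients $\sigma_k^{ii}$. These bounds are well known, but their proof is brief.

\begin{lemm}\label{size}
Let $\la\in\Gamma_{k+1}$ with $\la_1\geq\dots\geq\la_n$. Then
\begin{gather}
\la_i\sigma_k^{ii}\leq\sigma_k\quad\text{for all }i,\qquad \la_1\sigma_k^{11}\geq\frac kn\sigma_k,\label{s1}\\
\sigma_k^{11}\sigma_k^{22}\cdots\sigma_k^{kk}\geq\sigma_k^{k-1},\qquad 0<\sigma_k^{11}\leq\dots\leq\sigma_k^{nn},\label{s2}\\
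\sigma_k^{jj}\geq\sigma_k^{1-1/k}\quad\text{and}\quad|\la_j|\leq n\sigma_k^{1/k}\quad\text{for }j\geq k.\label{s3}
\end{gather}
More precisely, $\la_j\leq\sigma_k^{1/k}$ for $j\geq k$.
\end{lemm}

\begin{proof}
By Lemma \ref{classical}(c), $\sigma_k^{ii}$ and $\sigma_k^{ii,jj}$ are positive, while $\sigma_k(\la|i)$ and $\sigma_{k-1}(\la|ij)$ are nonnegative. For $i\neq j$,
\begin{equation}\label{id}
\sigma_k^{jj}-\sigma_k^{ii}=(\la_i-\la_j)\sigma_k^{ii,jj},\qquad
\la_i\sigma_k^{ii}-\la_j\sigma_k^{jj}=(\la_i-\la_j)\sigma_{k-1}(\la|ij).
\end{equation}
Thus $\sigma_k^{ii}$ is nondecreasing in $i$, and $\la_i\sigma_k^{ii}$ is nonincreasing. Now \eqref{s1} follows from $\sigma_k=\la_i\sigma_k^{ii}+\sigma_k(\la|i)$ and $\sum_i\la_i\sigma_k^{ii}=k\sigma_k$.

Concavity and homogeneity of $\sigma_k^{1/k}$ give
\[
\sum_i\sigma_k^{ii}\mu_i\geq k\,\sigma_k(\la)^{1-1/k}\sigma_k(\mu)^{1/k}\quad\text{for }\mu\in\Gamma_k.
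\]
The choice $\mu=(1/\sigma_k^{11},\dots,1/\sigma_k^{kk},0,\dots,0)$ proves \eqref{s2}. Hence, for $j\geq k$, we have $\sigma_k^{jj}\geq\sigma_k^{1-1/k}$, and then $\la_j\leq\sigma_k^{1/k}$ by \eqref{s1}. Finally, $\la_k+\dots+\la_n>0$ gives $\la_n>-(n-k)\sigma_k^{1/k}$.
\end{proof}

The next lemma is the main step. It needs neither $k+1$ convexity nor an ordering of the entries.

\begin{lemm}\label{key}
Let $\ell$ be the linear function \eqref{ell}. For all $\la\in\Gamma_k$ and $\xi\in\R^n$,
\begin{equation}\label{keyineq}
-\frac{\p_\xi^2\sigma_k}{\sigma_k}+2\Big(\frac{\p_\xi\sigma_k}{\sigma_k}\Big)^2\geq\frac{k+1}{k}\,\frac{\ell(\xi)^2}{\ell(\la)^2}.
\end{equation}
\end{lemm}

\begin{proof}
Take $r_1,\dots,r_k$ from Lemma \ref{classical}(b), with $|r_1|$ the largest, and let $s=\sum_ar_a$. Then $\p_\xi\sigma_k/\sigma_k=s$ and $\p_\xi^2\sigma_k/\sigma_k=s^2-\sum_ar_a^2$. So the left side of \eqref{keyineq} equals
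\[
r_1^2+\big(s^2+r_2^2+\dots+r_k^2\big)\geq r_1^2+\frac1k(s-r_2-\dots-r_k)^2=\frac{k+1}{k}\,r_1^2 .
\]
On the interval $\{t:|r_1t|<1\}$ we have $\sigma_k(\la+t\xi)>0$. By Lemma \ref{classical}(a), $\la+t\xi$ stays in $\Gamma_k$ there, and by (c), $\ell(\la)+t\ell(\xi)>0$. Therefore $|\ell(\xi)|\leq|r_1|\,\ell(\la)$.
\end{proof}

In the rest of the paper, $\delta=1/(2k+1)$.

\begin{lemm}\label{conc}
Let $\la\in\Gamma_{k+1}$ with $\la_1\geq\dots\geq\la_n$. Suppose that $K\geq n\sigma_k^{1/k}$ and $\la_1\geq4(k+1)K$, and put $\kappa=\la_1+K$. Then, for all $\xi\in\R^n$,
\begin{equation}\label{concineq}
-\p_\xi^2\sigma_k+2\frac{(\p_\xi\sigma_k)^2}{\sigma_k}+\frac2\kappa\sum_{j>k}\sigma_k^{jj}\xi_j^2\geq(1+\delta)\frac{\sigma_k^{11}\xi_1^2}{\kappa}.
\end{equation}
\end{lemm}

\begin{proof}
Lemma \ref{size} gives $0<\ell(\la)\leq\kappa$. By Lemma \ref{key}, the left side of \eqref{concineq} is at least $Q/\kappa$, where
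\[
Q=\frac{k+1}{k}\,\frac{\sigma_k}{\kappa}\,\ell(\xi)^2+2\sum_{j>k}\sigma_k^{jj}\xi_j^2 .
\]
Apply the Cauchy--Schwarz inequality to $\xi_1=\ell(\xi)-\sum_{j>k}\xi_j$. Since $\sigma_k^{11}\leq\sigma_k/\la_1$ and $\sigma_k^{jj}\geq\sigma_k^{1-1/k}$ for $j>k$, we get
\[
\sigma_k^{11}\xi_1^2\leq\frac{\sigma_k}{\la_1}\Big(\frac{k}{k+1}\,\frac{\kappa}{\sigma_k}+\sum_{j>k}\frac1{2\sigma_k^{jj}}\Big)Q
\leq\Big(\frac k{k+1}+\frac{2K}{\la_1}\Big)Q\leq\frac{Q}{1+\delta}.\qedhere
\]
\end{proof}

Now let $u$ be a $k+1$ convex $C^4$ solution of $\sigma_k(D^2u)=f(x,u,\nabla u)$ in $\Omega$, with $|u|,|\nabla u|\leq M$. The letters $C$ and $C_0$ denote constants with the dependence stated in Theorem \ref{main}. Let $\la_1\geq\dots\geq\la_n$ be the eigenvalues of $D^2u$, and set
\[
K=n\sup_\Omega f(x,u,\nabla u)^{1/k},\qquad \kappa=\la_1+K,\qquad W=D^2u+KI.
\]
By \eqref{s3}, $0\leq W\leq\kappa I$ throughout $\Omega$.

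When working at a point $x_0$, we rotate the coordinates so that $D^2u(x_0)=\operatorname{diag}(\la_1,\dots,\la_n)$. We then write
\[
Lh=\sum_i\sigma_k^{ii}h_{ii}-\sum_if_{p_i}h_i
\]
for the linearized operator, with everything evaluated at $x_0$. Euler's identity and one differentiation of the equation give
\begin{equation}\label{first}
Lu=kf-\sum_if_{p_i}u_i,\qquad Lu_j=f_{x_j}+f_zu_j .
\end{equation}

\begin{prop}\label{jac}
Suppose that $\la_1(x_0)\geq4(k+1)K$. There is a $C^2$ function $b$ near $x_0$ such that $b\leq\log\kappa$, with equality at $x_0$, and
\begin{equation}\label{jacineq}
Lb\geq\delta\,\sigma_k^{11}b_1^2+\sum_{i>1}\sigma_k^{ii}b_i^2-C_0\kappa\quad\text{at }x_0.
\end{equation}
If $f$ is constant, one can take $C_0=0$.
\end{prop}

\begin{proof}
Near $x_0$ define $b=\log w$, where
\[
w=\frac{|We_1|^2}{\langle We_1,e_1\rangle}=u_{11}+K+\frac{\sum_{p>1}u_{1p}^2}{u_{11}+K}.
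\]
Since $W^2\leq\kappa W$, we have $w\leq\kappa$. At $x_0$,
\begin{equation}\label{w}
w=\kappa,\qquad w_i=u_{11i},\qquad w_{ii}=u_{11ii}+\frac2\kappa\sum_{p>1}u_{1pi}^2 .
\end{equation}

Put $\xi_p=u_{pp1}(x_0)$. Recall that $\sigma_k(D^2u)$ is the sum of the principal $k\times k$ minors of $D^2u$. Differentiating the equation once and twice in $x_1$ therefore gives, at $x_0$,
\begin{equation}\label{second}
|\p_\xi\sigma_k|\leq C\kappa,\qquad
Lu_{11}\geq-\p_\xi^2\sigma_k+\sum_{p\neq q}\sigma_k^{pp,qq}u_{pq1}^2-C\kappa^2 .
\end{equation}
Here $C=0$ if $f$ is constant.

We combine \eqref{w} and \eqref{second}. In the sum over $p\neq q$ we keep the terms with $p=1$ or $q=1$. In $\sum_i\sum_{p>1}\sigma_k^{ii}u_{1pi}^2$ we keep those with $i=1$ or $i=p$. The discarded terms are nonnegative, so
\[
Lw\geq\Big(-\p_\xi^2\sigma_k+\frac2\kappa\sum_{p>1}\sigma_k^{pp}\xi_p^2\Big)
+\frac2\kappa\sum_{p>1}\big(\kappa\,\sigma_k^{11,pp}+\sigma_k^{11}\big)w_p^2-C\kappa^2 .
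\]
By Lemma \ref{conc} and \eqref{second}, the first bracket is at least $(1+\delta)\sigma_k^{11}w_1^2/\kappa-C\kappa^2$. Since $\kappa\geq\la_1-\la_p$, the first identity in \eqref{id} gives $\kappa\,\sigma_k^{11,pp}+\sigma_k^{11}\geq\sigma_k^{pp}$. Hence
\[
\frac{Lw}{\kappa}\geq(1+\delta)\sigma_k^{11}b_1^2+2\sum_{p>1}\sigma_k^{pp}b_p^2-C_0\kappa .
\]
As $Lb=Lw/\kappa-\sum_i\sigma_k^{ii}b_i^2$, this is \eqref{jacineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Delta u>0$, we have $u<0$ in $\Omega$. Fix a small $\varepsilon>0$, and put
\[
\eta=-u-\varepsilon,\qquad N=\frac{n(2C_0+1)}{k\inf f}.
\]
The set $\{\eta>0\}$ is relatively compact in $\Omega$. On it, the function
\[
\eta\,\kappa\,e^{N|\nabla u|^2/2}
\]
attains a positive maximum at some point $x_0$. It suffices to bound $\eta\kappa$ at $x_0$ by a constant $C$ independent of $\varepsilon$. Indeed, we then have $\eta\kappa\leq Ce^{NM^2/2}$ everywhere, and \eqref{est} follows from $\Delta u\leq n\kappa$ as $\varepsilon\to0$. So we may assume that, at $x_0$,
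\[
\la_1\geq4(k+1)K\qquad\text{and}\qquad\eta\la_1\geq1 .
\]

Take $b$ from Proposition \ref{jac}. The function $\varphi=b+\log\eta+\frac N2|\nabla u|^2$ has a local maximum at $x_0$. There $\nabla\varphi=0$, that is,
\begin{equation}\label{crit}
b_i=\frac{u_i}{\eta}-Nu_i\la_i ,
\end{equation}
and $L\varphi\leq0$. By \eqref{first} and \eqref{jacineq},
\begin{equation}\label{max}
\begin{split}
0\geq{}&\sum_{i>1}\sigma_k^{ii}\Big(b_i^2-\frac{u_i^2}{\eta^2}\Big)-\frac{\sigma_k^{11}u_1^2}{\eta^2}\\
&+\Big(N\sum_i\sigma_k^{ii}\la_i^2-C_0\kappa\Big)-\frac C\eta-CN .
\end{split}
\end{equation}
We estimate the first three terms by \eqref{s1}. Using \eqref{crit}, $\eta\la_1\geq1$ and $\kappa\leq2\la_1$ in turn, we find
\begin{gather*}
\sigma_k^{ii}\Big(b_i^2-\frac{u_i^2}{\eta^2}\Big)\geq-\frac{2Nu_i^2}{\eta}\,\la_i\sigma_k^{ii}\geq-\frac{2Nu_i^2f}{\eta},\\
\frac{\sigma_k^{11}u_1^2}{\eta^2}\leq\frac{u_1^2f}{\la_1\eta^2}\leq\frac{u_1^2f}{\eta},\\
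N\sum_i\sigma_k^{ii}\la_i^2-C_0\kappa\geq\Big(\frac knNf-2C_0\Big)\la_1\geq\la_1 .
\end{gather*}
Since $\eta\leq M$, inequality \eqref{max} becomes $\la_1\leq C(1+N)/\eta$. This bounds $\eta\kappa$ at $x_0$.
\end{proof}

\section{The rigidity theorem for $k+1$ convex solutions}

For $f=1$ we have $K=n$ and $C_0=0$. The term $\delta\sigma_k^{11}b_1^2$ in \eqref{jacineq}, which was discarded above, now lets us dispense with the gradient bound.

\begin{lemm}\label{nograd}
Let $\Omega\subset\{|x|<\rho\}$ be open, and let $v$ be a $k+1$ convex $C^4$ solution of $\sigma_k(D^2v)=1$ near $\overline\Omega$. Suppose that $-M\leq v<0$ in $\Omega$ and $v=0$ on $\p\Omega$. Then, with $\beta=\max\{4k+2,4\rho^2\}$,
\[
(-v)^\beta|D^2v|\leq C(n,k,\rho,M)\quad\text{in }\Omega .
\]
\end{lemm}

\begin{proof}
We use the notation of Section 2 for $v$, and put $\eta=-v$. Let $x_0\in\Omega$ be a maximum point of $\eta^\beta\kappa\,e^{|x|^2/2}$. Since $|\la_i|\leq\kappa$, it suffices to bound $\eta^\beta\kappa$ at $x_0$, and we may assume that $\la_1\geq4(k+1)n$ there. With $b$ from Proposition \ref{jac}, the function $b+\beta\log\eta+|x|^2/2$ has a local maximum at $x_0$. Its gradient vanishes, so
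\[
\beta\frac{\eta_i^2}{\eta^2}=\frac{(b_i+x_i)^2}{\beta}\leq\delta b_i^2+\frac12 .
\]
Applying $L$, and using \eqref{jacineq} and $L\eta=-k$, we obtain
\[
0\geq\sum_i\sigma_k^{ii}\Big(\delta b_i^2-\beta\frac{\eta_i^2}{\eta^2}+1\Big)-\frac{k\beta}{\eta}\geq\frac12\sigma_k^{kk}-\frac{k\beta}{\eta}.
\]
By \eqref{s1} and \eqref{s2}, $(\sigma_k^{kk})^{k-1}\geq1/\sigma_k^{11}\geq\la_1$. Hence $\eta^{k-1}\la_1\leq(2k\beta)^{k-1}$. The lemma follows, since $\beta\geq k-1$, $\eta\leq M$ and $\kappa\leq2\la_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We use the standard rescaling argument, as in \cite{BCGJ,LRW}. After increasing $B$, we may assume that \eqref{growth} holds for all $x$. For $R\geq1$, let
\[
v(y)=R^{-2}u(Ry)-1,\qquad\Omega=\{v<0\}.
\]
Then $v\geq c|y|^2-B-1$. So Lemma \ref{nograd} applies with $M=B+1$ and $\rho^2=(B+1)/c$, both independent of $R$. For fixed $x$ and large $R$, the point $y=x/R$ lies in $\Omega$, and the lemma gives
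\[
\big(1-R^{-2}u(x)\big)^\beta|D^2u(x)|\leq C .
\]
Letting $R\to\infty$, we get $|D^2u|\leq C$ on $\R^n$.

Because $\sigma_k=0$ on $\p\Gamma_k$, the Hessians of $u$ lie in a compact set $\mathcal K$ of matrices with eigenvalues in $\Gamma_k$. The operator $G=\sigma_k^{1/k}$ is elliptic, concave and homogeneous of degree one on the cone of such matrices \cite{CNS}. Thus
\[
\widetilde G(A)=\min_{H\in\mathcal K}\sum_{i,j}\frac{\p G}{\p H_{ij}}(H)A_{ij}
\]
is a concave, uniformly elliptic operator on all symmetric matrices, and it agrees with $G$ on $\mathcal K$. The Evans--Krylov theorem \cite[Theorem 6.6]{CC} provides $\alpha\in(0,1)$ and $C$ such that every solution of $\widetilde G(D^2h)=1$ in the unit ball $B_1$ satisfies
\[
\|h\|_{C^{2,\alpha}(B_{1/2})}\leq C\big(\|h\|_{L^\infty(B_1)}+1\big).
\]
The functions $h(y)=R^{-2}\big(u(Ry)-u(0)-R\nabla u(0)\cdot y\big)$ are such solutions, and they are bounded on $B_1$ independently of $R$. Therefore $[D^2u]_{C^\alpha(B_{R/2})}\leq CR^{-\alpha}$. Letting $R\to\infty$ shows that $D^2u$ is constant.
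\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGJ} J. Bao, J. Chen, B. Guan and M. Ji, \emph{Liouville property and regularity of a Hessian quotient equation}, Amer. J. Math. 125 (2003), 301--316.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001), 1029--1064.

\bibitem{Chu} J. Chu, \emph{A simple proof of curvature estimate for convex solution of $k$-Hessian equation}, arXiv:2003.00634.

\bibitem{DXZ} W. Dong, S. Xu and R. Zhang, \emph{Pogorelov interior estimates for sum-of-Hessians equations}, arXiv:2603.15345.

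\bibitem{G} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem{GRW} P. Guan, C. Ren and Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. 68 (2015), 1287--1325.

\bibitem{Gu} O. G\"uler, \emph{Hyperbolic polynomials and interior point methods for convex programming}, Math. Oper. Res. 22 (1997), 350--377.

\bibitem{HJ} J. Hu and H. Jiao, \emph{A Liouville theorem for the real $k$-Hessian equation with a one-sided growth condition}, arXiv:2610.35565.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.

\bibitem{LRW} M. Li, C. Ren and Z. Wang, \emph{An interior estimate for convex solutions and a rigidity theorem}, arXiv:1504.01206.

\bibitem{Lu} S. Lu, \emph{Curvature estimates for semi-convex solutions of Hessian equations in hyperbolic space}, arXiv:2302.12409.

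\bibitem{NN} Y. Nesterov and A. Nemirovskii, \emph{Interior-point polynomial algorithms in convex programming}, SIAM, 1994.

\bibitem{P} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, Winston, 1978.

\bibitem{WY} M. Warren and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension 3}, Comm. Pure Appl. Math. 62 (2009), 305--321.

\bibitem{Yan} J. Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\geq n/2$}, arXiv:2608.25665.

\bibitem{Yang} F. Yang, \emph{Global curvature estimates for $k$-convex hypersurfaces}, arXiv:2609.15858.

\bibitem{Z} R. Zhang, \emph{$C^2$ estimates for $k$-Hessian equations and a rigidity theorem}, arXiv:2408.10781.

\end{thebibliography}

\end{document}
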